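\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{openq}{Open Question}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathit{exp}}
\newcommand{\R}{\mathbb R}
\newcommand{\sd}{\geq_{\mathrm{sd}}}

\title{Incompleteness, Betweenness, and Negative Dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lederman has shown that Negative Dominance conflicts with Independence for an agent who is risk neutral in each of two goods and finds certain tradeoffs between them incomparable. This paper removes every assumption about which outcomes are incomparable, and weakens Independence to Betweenness together with stochastic dominance. With any number of goods, the remaining axioms imply that the expectation of a single linear utility decides every comparison in which it does not tie. With continuity, they characterize the maximization of that expectation. Betweenness cannot be weakened further to any one of its three natural parts. One of Lederman's consistency questions is answered along the way, and both of his conjectures are refuted.
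\end{abstract}

\section{Introduction}

Since \citet{aumann}, many have held that a rational agent may have incomplete preferences. The usual theory of risk for such an agent retains the Independence axiom \citep{dmo}. \citet{lederman} challenges that theory with an axiom he calls Negative Dominance: an agent who strictly prefers one lottery to another should strictly prefer some possible outcome of the first to some possible outcome of the second. His main result (Proposition 2.2 there) concerns an agent who wants more of each of two goods, is risk neutral when only one good is at stake, and finds every tradeoff between the goods incomparable. Such an agent cannot satisfy both Independence and Negative Dominance.

This leaves two ways out. One might keep a weaker form of Independence. The obvious candidate is Betweenness, which asks only that a mixture of two ranked lotteries be ranked between them. It holds in weighted utility theory, in implicit expected utility theory, and under disappointment aversion \citep{chew,dekel,gul}. Or one might look for a different pattern of incomparability. Lederman extends his result to several patterns, but not to all.

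I show that neither way out works, even if they are taken together. The main result, proposition \ref{main}, assumes Betweenness and a weak form of stochastic dominance in place of Independence. It allows any number of goods, and it assumes nothing about which outcomes are incomparable and nothing about continuity. Its conclusion is that, unless the agent is indifferent between everything, she has fixed weights for the goods and strictly prefers any lottery with a higher expected weighted sum. Incomparability survives only at exact ties.

An example shows how Betweenness can take over the work of Independence. Write $(0,0)$ for the agent's present holdings, and offer her a coin toss between $(15,-1)$ and $(-1,15)$. Even if she throws away her gain in the second good, the toss is worth at least $(3,-1)$ to her. So it is at least as good as a coin toss between $(3,0)$ and $(3,-2)$, and, by Betweenness, at least as good as the lottery obtained by mixing that toss in. A second such step mixes in a toss between $(0,3)$ and $(-2,3)$. The resulting six outcomes can be regrouped, after some further worsening, into a fair gamble in the first good and a fair gamble in the second. Each gamble is indifferent to $(0,0)$, and so their mixture is too. Thus she ranks the original toss at least as high as her present holdings, although both its outcomes may be incomparable with them, and with slightly smaller holdings as well.

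Section \ref{imp} contains the impossibility results. Section \ref{example} formalizes the example, section \ref{statement} states the main result, and sections \ref{rates}--\ref{proofmain} prove it. Section \ref{cont} shows that Betweenness also suffices for Lederman's result on agents who are not risk neutral. Section \ref{cons} gives consistency results marking the limits of the argument, and section \ref{conj} settles Lederman's two conjectures. Section \ref{lit} discusses related work.

\section{Impossibility Results}\label{imp}

\subsection{General Setup}

Outcomes are points of $\R^n$, with standard basis $e_1,\dots,e_n$. The order $\geq$ is coordinatewise, and $x>y$ means $x\geq y$ and $x\neq y$. Let $\Delta$ be the set of lotteries with finite support. The \emph{outcomes of} a lottery are the points of its support, and an outcome $x$ is identified with the degenerate lottery $\delta_x$. Throughout, $\succeq$ is a reflexive and transitive relation on $\Delta$, with strict part $\succ$ and symmetric part $\sim$. Incomparability is written $\bowtie$.

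As in \citet{lederman}, $f\alpha g$ is the mixture $\alpha f+(1-\alpha)g$, $f/g$ is the even mixture, and $\E(f)\in\R^n$ is the expectation of $f$. Its first coordinate is $\E_1(f)$. A lottery is \emph{unidimensional} if its outcomes lie on a line parallel to an axis. In the plane I call these lines \emph{rows} (horizontal) and \emph{columns} (vertical).

Lederman's main result is that the following five axioms are inconsistent when $n=2$.
\begin{description}
\item[Pareto] If $x\geq y$, then $x\succeq y$.
\item[Converse Pareto] If $x\succeq y$, then $x\geq y$.
\item[Unidimensional Expectations] Every unidimensional $f$ satisfies $f\sim\E(f)$.
\item[Independence] For $\alpha\in(0,1)$, $f\succeq g$ if and only if $f\alpha h\succeq g\alpha h$.
\item[Negative Dominance] If $f\succ g$, then $x\succ y$ for some outcome $x$ of $f$ and some outcome $y$ of $g$.
\end{description}
I will replace Independence by two of its consequences.
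\begin{description}
\item[Weak Stochastic Dominance] If $x_i\succeq y_i$ for $i=1,\dots,k$, and $(p_i)$ is a probability vector, then $\sum p_i\delta_{x_i}\succeq\sum p_i\delta_{y_i}$.
\item[Betweenness] If $f\succeq g$ and $\alpha\in(0,1)$, then $f\succeq f\alpha g\succeq g$.
\end{description}
The first follows from Independence by replacing one outcome at a time, and the second by taking $h=f$ and $h=g$. To \emph{lower} a lottery is to replace outcomes by weakly dispreferred ones. By Weak Stochastic Dominance, the result is weakly dispreferred to the original.

Betweenness has three parts which it will be useful to separate.
\begin{description}
\item[Lower Betweenness] If $f\succeq g$, then $f\succeq f\alpha g$.
\item[Upper Betweenness] If $f\succeq g$, then $f\alpha g\succeq g$.
\item[Indifferent Independence] If $f\sim g$, then $f\alpha g\sim g$.
\end{description}
The first two together imply the third. Lederman states the third as: $f\sim g\sim h$ implies $f\alpha h\sim g\alpha h$. Given transitivity, the two statements are equivalent.

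I call Pareto, Unidimensional Expectations, Weak Stochastic Dominance and Betweenness the \emph{basic axioms}. They are preserved, as is Negative Dominance, by translating outcomes, by permuting coordinates, and by restricting to a plane parallel to two axes. They are also preserved by \emph{reflection}, which replaces $\succeq$ by the relation ranking $f$ weakly above $g$ when $-g\succeq -f$. Here $-f$ is the image of $f$ under $x\mapsto -x$. Reflection exchanges Upper and Lower Betweenness.

\subsection{Betweenness and Unidimensional Expectations}\label{example}

The following observation adapts the first step of Lederman's proof.

\begin{lemma}\label{cross}
Let $n=2$. Assume Pareto, Unidimensional Expectations, Weak Stochastic Dominance and Indifferent Independence. Let $k$ be a lottery on the row through $z$ and $k'$ a lottery on the column through $z$, each with expectation $\geq z$. Then $k\alpha k'\succeq z$.
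\end{lemma}

\begin{proof}
Lower each lottery by sliding it along its line until its expectation is $z$. Both are then indifferent to $z$, and hence so is their mixture.
\end{proof}

\begin{proposition}\label{first}
Let $n=2$. Pareto, Converse Pareto, Unidimensional Expectations, Weak Stochastic Dominance and Negative Dominance are inconsistent with any two of Lower Betweenness, Upper Betweenness and Indifferent Independence.
\end{proposition}

\begin{proof}
By reflection, it suffices to treat Lower Betweenness with Indifferent Independence. Let
\[
f=(15,-1)/(-1,15),\qquad g=(3,0)/(3,-2),\qquad g'=(0,3)/(-2,3).
\]
Lowering $f$ vertically to the row of height $-1$ gives $f\succeq(7,-1)\succeq(3,-1)\sim g$. So $f\succeq f/g$. Lowering $f/g$ horizontally to the column at $-1$ gives the heights $-1,15,0,-2$, whose mean is $3$. So $f/g\succeq(-1,3)\sim g'$, and therefore
\[
f\succeq f/g\succeq \tfrac23(f/g)+\tfrac13 g'.
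\]
The last lottery is uniform on six outcomes. Lower $(3,0)$, $(-1,15)$, $(-2,3)$ to $(3,0)$, $(-1,0)$, $(-2,0)$, and lower $(0,3)$, $(15,-1)$, $(3,-2)$ to $(0,3)$, $(0,-1)$, $(0,-2)$. By lemma \ref{cross}, $f\succeq(0,0)$. Converse Pareto now gives $f\succ(-\frac12,-\frac12)$, and also makes $(-\frac12,-\frac12)$ incomparable with both outcomes of $f$.
\end{proof}

\subsection{Dropping Converse Pareto}\label{statement}

The example depends on large gains being incomparable with small losses. The main result has no assumption of this kind.

\begin{proposition}\label{main}
Let $n\geq1$. Assume Pareto, Unidimensional Expectations, Weak Stochastic Dominance, Betweenness and Negative Dominance. Then either all lotteries are indifferent, or there is a nonzero $w\geq0$ such that, for all $f,g\in\Delta$,
\[
w\cdot\E(f)>w\cdot\E(g)\quad\Longrightarrow\quad f\succ g.
\]
\end{proposition}

So if two lotteries are incomparable, adding an arbitrarily small amount of every good to either one makes it strictly preferred. In the plane, it is impossible that $(a,-b/2)$ and $(-a/2,b)$, with $a,b>0$, are both incomparable with $(0,0)$, since both would be orthogonal to $w$. This recovers Lederman's Proposition 2.2, and his extensions of it in Fact 2.1 and Proposition 2.4.

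An exact characterization follows if we add his continuity axiom.
\begin{description}
\item[Continuity] For all $f,g,h$, the sets $\{\alpha\in[0,1]: f\succeq g\alpha h\}$ and $\{\alpha\in[0,1]: g\alpha h\succeq f\}$ are closed.
\end{description}

\begin{corollary}\label{char}
The basic axioms, Negative Dominance and Continuity hold if and only if there is a $w\geq0$ such that $f\mapsto w\cdot\E(f)$ represents $\succeq$. In particular, they imply completeness and Independence.
\end{corollary}

\begin{proof}
Any such preference plainly satisfies the axioms. Conversely, if all lotteries are indifferent, take $w=0$. Otherwise take $w$ from proposition \ref{main}, and suppose $w\cdot\E(f)=w\cdot\E(g)$. Choose $x$ with $w\cdot x>w\cdot\E(f)$. Then $x\alpha f\succ g$ for all $\alpha>0$, so $f\succeq g$ by Continuity. Symmetrically, $g\succeq f$.
\end{proof}

\begin{remark}
Without Continuity the exception for ties is needed. Fix $w$ with positive coordinates, and let $f\succeq g$ when $w\cdot\E(f)>w\cdot\E(g)$ or $\E(f)=\E(g)$. This satisfies every hypothesis of proposition \ref{main}, and Independence too, but it is incomplete for $n\geq2$.
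\end{remark}

\begin{remark}
The proof uses Negative Dominance only in this form: if $x/y\succ z$, then at least one of the outcomes $x,y$ is comparable with the outcome $z$. This is a special case of the weaker axiom that Lederman calls Outcome Comparability.
\end{remark}

The proof is mostly carried out in the plane. There I show that the agent has constant exchange rates between the goods. If both rates are zero, proposition \ref{first} applies. If one is positive, lotteries must be valued, up to an arbitrarily small error, at their expectations, and Negative Dominance then closes the gap between the rates. The last step joins the planes together.

\subsection{Exchange Rates}\label{rates}

\begin{lemma}\label{rate}
Let $n=2$ and assume the basic axioms. There is an $r\in[0,\infty]$ such that, for all $s,t\in\R$ and $a,c>0$, the comparison $(s+a,t)\succeq(s,t+c)$ holds if $c<ra$ and fails if $c>ra$.
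\end{lemma}

\begin{proof}
For an interval $I=[s,s']$ with $s<s'$, let $\Gamma(I)\in[0,\infty]$ be the supremum of those $c\geq0$ for which $(s',t)\succeq(s,t+c)$ for some $t$. Let $R(I)=\Gamma(I)/|I|$.

\emph{Step 1: if $0<c<\Gamma(I)$, then $(s',t)\succeq(s,t+c)$ for every $t$.} Choose $c_0>c$ and $t_0$ with $(s',t_0)\succeq(s,t_0+c_0)$. Put $\beta=c/c_0$, and choose $v$ with $\beta t_0+(1-\beta)v=t$. By Pareto and Weak Stochastic Dominance,
\[
(s',t_0)\,\beta\,(s',v)\succeq(s,t_0+c_0)\,\beta\,(s,v).
\]
Each side lies on a column, and taking expectations gives the claim. For $c=0$ the same comparison holds by Pareto. So, by transitivity, $\Gamma$ is superadditive over adjacent intervals.

\emph{Step 2: if $J\subseteq I$, then $R(J)\geq R(I)$.} It suffices to treat intervals sharing an endpoint. By reflection and translation we may take $I=[-b,a]$ and $J=[0,a]$, with $a,b>0$. Let $0<c<\Gamma(I)$ and $0<d<ca/(a+b)$. It is enough to show that $\Gamma(J)\geq d$.

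Put $d'=c-d$, so that $b/a<d'/d$. We can therefore choose $\eta,\lambda\in(0,1)$ with
\begin{equation}\label{odds}
\frac{b}{(1-\eta)a}\leq\frac{\lambda}{1-\lambda}\leq\frac{(1-\eta)d'}{d}.
\end{equation}
Let
\[
g=(1-\eta)\delta_{(a,0)}+\eta\delta_{(a,-d/\eta)},\qquad
g'=(1-\eta)\delta_{(0,d')}+\eta\delta_{(-b/\eta,d')}.
\]
By step 1, $g\sim(a,-d)\succeq(-b,d')\sim g'$. Betweenness gives $(a,-d)\succeq g\lambda g'$. In $g\lambda g'$, lower $(a,-d/\eta)$ to $(0,-d/\eta)$, and $(-b/\eta,d')$ to $(-b/\eta,0)$. The result is a mixture of a lottery on the horizontal axis and a lottery on the vertical axis. By \eqref{odds}, both have expectation $\geq(0,0)$. Lemma \ref{cross} gives $(a,-d)\succeq(0,0)$, so $\Gamma(J)\geq d$.

\emph{Step 3: $R$ is constant.} Let $J\subseteq I$. If $R(I)=\infty$, then $R(J)=\infty$ by step 2. Otherwise, superadditivity and step 2 give
\[
R(I)|I|\geq R(J)|J|+R(I)(|I|-|J|),
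\]
so again $R(J)=R(I)$. Any two intervals lie in a third, so $R$ has a constant value $r$. The lemma follows from step 1 and the definition of $\Gamma$.
\end{proof}

If $r>0$ and $1/r<L<\infty$ (with $1/\infty=0$), then the lemma and Pareto give, for all $s,t_0,t$,
\begin{equation}\label{project}
(s+L|t|,\,t_0)\succeq(s,\,t_0+t)\succeq(s-L|t|,\,t_0).
\end{equation}

\subsection{Recovering Independence along a Row}

The next lemma is the core of the proof. It says that one row lottery may be substituted for another inside any mixture. The idea is to replace the rest of the mixture by its projection on the row, in $N$ small steps. Betweenness permits such a step only if we can handle two cases, according to which side of the comparison is changed. A side bet is adjusted at each step to cover both cases, much as a portfolio is rebalanced in the binomial model of \citet{crr}. The total cost is of order $1/\sqrt N$.

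\begin{lemma}\label{subst}
Let $n=2$, assume the basic axioms, and suppose $r>0$. If $k,k'$ lie on the same row and $\E_1(k)>\E_1(k')$, then $k\alpha h\succeq k'\alpha h$ for all $h\in\Delta$ and $\alpha\in(0,1]$.
\end{lemma}

\begin{proof}
Translate so that the row is the horizontal axis, and fix $L$ as in \eqref{project}. Put $\gamma=\alpha(\E_1(k)-\E_1(k'))>0$. Let $C$ be the maximum of $L|t|$ over the outcomes $(s,t)$ of $h$, and choose an integer $N\geq1$ with $C\sqrt{2/N}\leq\gamma/4$. Let $h^0$ be the vertical projection of $h$ on the axis. For $0\leq i\leq N$ put
\[
h_i=\tfrac iN h+(1-\tfrac iN)h^0,\qquad f_i=k\alpha h_i,\qquad g_i=k'\alpha h_i.
\]
We want $f_N\succeq g_N$. Note that $\E_1(f_i)-\E_1(g_j)=\gamma$ for all $i,j$.

By \eqref{project} and Weak Stochastic Dominance, we can choose $\rho\in(0,\frac12]$ so small that
\begin{equation}\label{ends}
f_N\succeq\Bigl(-\frac{\gamma}{8\rho},0\Bigr)\qquad\text{and}\qquad\Bigl(\frac{\gamma}{8\rho},0\Bigr)\succeq g_N.
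\end{equation}
Choose $M$ with $\rho M\geq2NC+\gamma/8$. For $|u|\leq M$, let $b(u)$ be the lottery on $(-M,0)$ and $(M,0)$ with expectation $(u,0)$. It is affine in $u$. For $|z|\leq\rho M$ define
\[
F_i(z)=(1-\rho)f_i+\rho\,b(z/\rho),\qquad G_j(z)=(1-\rho)g_j+\rho\,b(z/\rho),
\]
and for $0\leq i,j\leq N$ define
\[
S(i,j)=\frac CN\sqrt{(i-j)^2+i+j}-\frac\gamma2.
\]
I claim that
\begin{equation}\label{claim}
F_i(z)\succeq G_j(z')\quad\text{if}\quad z-z'\geq S(i,j)\ \text{ and }\ |z|,|z'|\leq\rho M-(i+j)C.
\end{equation}
The proof is by induction on $i+j$.

Suppose first that $i=0$ or $j=0$, so that $S(i,j)\geq C(i+j)/N-\gamma/2$. The lottery $F_i(z)$ has probability at most $i/N$ off the axis, and $G_j(z')$ has at most $j/N$. Using \eqref{project} to move these outcomes to the axis, we get
\[
F_i(z)\succeq\bigl(\E_1(F_i(z))-Ci/N,\,0\bigr),\qquad\bigl(\E_1(G_j(z'))+Cj/N,\,0\bigr)\succeq G_j(z').
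\]
The first of these abscissas exceeds the second by $(1-\rho)\gamma+z-z'-C(i+j)/N\geq0$. So \eqref{claim} holds.

Now suppose $i,j\geq1$. The quantities under the square root in $S(i-1,j)$ and $S(i,j-1)$ have average $(i-j)^2+i+j$. By concavity,
\[
z-z'\geq S(i,j)\geq\tfrac12\bigl(S(i-1,j)+S(i,j-1)\bigr).
\]
Put $\zeta=\frac12(S(i-1,j)-S(i,j-1))$. Then
\[
z-(z'+\zeta)\geq S(i,j-1)\qquad\text{and}\qquad(z+\zeta)-z'\geq S(i-1,j).
\]
Also $|\zeta|\leq C$, because $S+\gamma/2$ takes its values in $[0,2C]$. So the induction hypothesis gives
\[
F_i(z)\succeq G_{j-1}(z'+\zeta)\qquad\text{and}\qquad F_{i-1}(z+\zeta)\succeq G_j(z').
\]
Since $f_i-f_{i-1}=g_j-g_{j-1}$ and $b$ is affine, these two pairs have the same even mixture. Two applications of Betweenness yield
\[
F_i(z)\succeq F_i(z)/G_{j-1}(z'+\zeta)=F_{i-1}(z+\zeta)/G_j(z')\succeq G_j(z').
\]
This proves \eqref{claim}.

Finally, $S(N,N)\leq-\gamma/4$, so \eqref{claim} gives the middle comparison in
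\[
f_N\succeq F_N(-\gamma/8)\succeq G_N(\gamma/8)\succeq g_N.
\]
The outer comparisons follow from \eqref{ends} and Betweenness, since $b(u)\sim(u,0)$.
\end{proof}

\begin{lemma}\label{approx}
Let $n=2$, assume the basic axioms, and suppose $r>0$. Then for every $f\in\Delta$ and $\epsilon>0$,
\[
\E(f)+\epsilon e_1\succeq f\succeq\E(f)-\epsilon e_1.
\]
\end{lemma}

\begin{proof}
Reflection preserves $r$, so it suffices to prove the second comparison. Translate so that $\E(f)=(\epsilon,0)$, and write $f=\sum p_i\delta_{(s_i,t_i)}$. For $\eta\in(0,1)$ put $u_i=(s_i-\epsilon/2)/\eta$. Replace each outcome $(s_i,t_i)$ in turn by the lottery
\[
(1-\eta)\delta_{(0,t_i)}+\eta\delta_{(u_i,t_i)},
\]
whose expectation is $(s_i-\epsilon/2,t_i)$. By lemma \ref{subst}, each replacement is a weak worsening. Next use \eqref{project} to lower each $(u_i,t_i)$ to $(u_i-L|t_i|,0)$. The result is a mixture of a lottery on the vertical axis with mean $0$ and a lottery on the horizontal axis with mean $\epsilon/(2\eta)-L\sum p_i|t_i|$. This is positive for small $\eta$, so lemma \ref{cross} gives $f\succeq(0,0)$.
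\end{proof}

\begin{remark}
The hypothesis $r>0$ is needed, and the basic axioms do not imply Independence. Let $A(f)$ be the set of $x\leq\E(f)$ such that no outcome of $f$ is strictly below $x$ in both coordinates. Let $f\succeq g$ when $\E(f)\geq\E(g)$ and $A(f)\supseteq A(g)$. The basic axioms and Converse Pareto follow directly from this definition. But no lottery having $(-1,-1)$ as an outcome is weakly preferred to $(0,0)$, however high its expectation. In particular, $(0,-1)/(0,1)\sim(0,0)$ ceases to hold when $(0,-1)$ is replaced by the indifferent lottery $(-1,-1)/(1,-1)$.
\end{remark}

\subsection{Proof of the Main Result}\label{proofmain}

Let $r'$ be the rate given by lemma \ref{rate} with the coordinates exchanged. Thus $(s,t+a)\succeq(s+c,t)$ holds if $c<r'a$ and fails if $c>r'a$.

\begin{lemma}\label{plane}
Let $n=2$, and assume the basic axioms and Negative Dominance. Then one of $r,r'$ is infinite, or $rr'\geq1$.
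\end{lemma}

\begin{proof}
Suppose both are finite and $rr'<1$. If $x\succeq y$ and $x_2<y_2$, then by Pareto we may increase $x_1$ beyond $y_1$, which shows that $r>0$. Likewise, $x\succeq y$ with $x_1<y_1$ would give $r'>0$. So if $r=r'=0$, Converse Pareto holds, contrary to proposition \ref{first}.

We may therefore assume $r>0$. Choose $r'<a'<a<1/r$. By the definitions of $r$ and $r'$, both $(a,-1)$ and $(-a',1)$ are incomparable with $(0,0)$. Their even mixture $f$ has expectation $(2\epsilon,0)$, where $\epsilon=(a-a')/4$. By lemma \ref{approx}, $f\succeq(\epsilon,0)$. Moreover $(\epsilon,0)\succ(0,0)$, for otherwise $(0,c)\succeq(\epsilon,0)$ for every $c>0$, and $r'$ would be infinite. So $f\succ(0,0)$, contrary to Negative Dominance.
\end{proof}

\begin{proof}[Proof of proposition \ref{main}]
For $i\neq j$, let $P_{ij}(x)$ be the plane through $x$ parallel to $e_i$ and $e_j$. Let $r_{ij}(x)$ be the rate from lemma \ref{rate} in this plane, with $e_i$ horizontal. Write $i\to_xj$ if $i=j$ or $r_{ij}(x)>0$. For $i\neq j$, lemma \ref{rate} and \eqref{project} give two facts.
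\begin{itemize}
\item[(A)] If $x+ae_i\succeq x+ce_j$ for some $a,c>0$, then $i\to_xj$.
\item[(B)] If $i\to_xj$ and $y,y'\in P_{ij}(x)$, then $y+ae_i\succeq y'$ for all large $a$.
\end{itemize}

\emph{Step 1: there is an $i$ such that $i\to_xj$ for all $x$ and $j$.} The relation $\to_x$ is complete by lemma \ref{plane}. It is transitive by (A) and (B): if $i\to_xj\to_xk$ with distinct indices, then $x+ae_i\succeq x+be_j\succeq x+e_k$ for suitable $a,b>0$. So for each $x$ there is an $i$ with $i\to_xj$ for all $j$.

It suffices to show that the same $i$ works at $x'=x+ce_k$, for any $k$ and $c$. If $k=i$, the relevant planes are unchanged. Let $k\neq i$. Then $i\to_{x'}k$, since $P_{ik}(x')=P_{ik}(x)$. Take $j\notin\{i,k\}$. If $k\to_{x'}j$, then $i\to_{x'}j$ by transitivity. Otherwise $j\to_{x'}k$. Applying (B) in $P_{jk}(x)$, then in $P_{ij}(x)$, and then in $P_{ik}(x)$, we find $b,a,a'>0$ with
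\[
x'+a'e_i\succeq x+ae_i\succeq x+be_j\succeq x'+e_j.
\]
So $i\to_{x'}j$ by (A). After permuting coordinates, we may assume $i=1$.

\emph{Step 2: pricing the other goods.} Write outcomes as $(s,t)$, with $s\in\R$ and $t=(t_2,\dots,t_n)$. For $j\geq2$ let $\kappa_j(t)=1/r_{1j}(0,t)\in[0,\infty)$, which does not depend on $t_j$. For all $s$ and all $c,\epsilon>0$,
\begin{equation}\label{price}
(s+\kappa_j(t)c+\epsilon,\,t)\succeq(s,\,t+ce_j)\succeq(s+\kappa_j(t)c-\epsilon,\,t).
\end{equation}
The first comparison is lemma \ref{rate}. The second is Pareto if $\kappa_j(t)c\leq\epsilon$. Otherwise it follows from lemma \ref{rate}, since $r_{j1}(0,t)\geq\kappa_j(t)$ by lemma \ref{plane}. Exchanging the roles of $t$ and $t+ce_j$ extends \eqref{price} to negative $c$.

Call $d$ a \emph{price} of $t$ if $(s+d+\epsilon,0)\succeq(s,t)\succeq(s+d-\epsilon,0)$ for all $s$ and all $\epsilon>0$. Then $0$ is a price of $0$. By \eqref{price}, if $d$ is a price of $t$, then $d+\kappa_j(t)c$ is a price of $t+ce_j$. So every $t$ has a price.

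\emph{Step 3: linearity.} Suppose $(s,0)\succeq(s+c,0)$ for some $s$ and some $c>0$. Mixing both sides evenly with an arbitrary point of the first axis gives $(u,0)\succeq(u+c/2,0)$ for every $u$. With Pareto, this makes all points of that axis indifferent. By step 2 all outcomes are then indifferent, and by Weak Stochastic Dominance so are all lotteries.

Otherwise the first axis is strictly ordered. Each $t$ then has a unique price $\psi(t)$, and $\psi(t+ce_j)=\psi(t)+\kappa_j(t)c$. So $\psi$ is affine in each variable separately. Hence so is $\kappa_j(t)=\psi(t+e_j)-\psi(t)$. A nonnegative affine function on $\R$ is constant, so $\kappa_j$ is a constant $w_j\geq0$. With $w=(1,w_2,\dots,w_n)$, we have $(w\cdot x+\epsilon)e_1\succeq x\succeq(w\cdot x-\epsilon)e_1$ for every outcome $x$. Weak Stochastic Dominance and Unidimensional Expectations give
\[
(w\cdot\E(f)+\epsilon)e_1\succeq f\succeq(w\cdot\E(f)-\epsilon)e_1
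\]
for every $f$ and every $\epsilon>0$. Since the axis is strictly ordered, the proposition follows.
\end{proof}

\subsection{Unidimensional Continuity and Certainty Equivalents}\label{cont}

Lederman's Proposition 2.5 keeps Independence and Converse Pareto, but replaces Unidimensional Expectations by the following two axioms, which allow risk attitudes to vary from line to line.
\begin{description}
\item[Unidimensional Continuity] If $x\succ y\succ z$ lie on one row or column, then $y\sim x\alpha z$ for some $\alpha$.
\item[Unidimensional Certainty Equivalents] A lottery on a row or column is indifferent to a point of that line. If two of its outcomes are strictly ranked, that point is ranked strictly between two of its outcomes.
\end{description}
Here too Independence is more than is needed.

\begin{proposition}\label{general}
Let $n=2$. Pareto, Converse Pareto, Unidimensional Continuity, Unidimensional Certainty Equivalents, Weak Stochastic Dominance, Betweenness and Negative Dominance are inconsistent.
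\end{proposition}

\begin{proof}
We first record two facts about a single row or column, which we identify with $\R$.
\begin{itemize}
\item[(C)] Given $a>c>d$ and $\theta\in(0,1)$, there are $b\in(c,a)$ and $\eta\in(0,1)$ such that $k\succeq b$ whenever $k$ is supported in $[d,\infty)$, gives probability at least $\theta$ to $[a,\infty)$, and gives probability at most $\eta$ to $[d,c)$.
\item[(D)] All but countably many $t>-1$ are \emph{regular}: for each rational $\gamma\in(0,1)$, we have $\delta_t\succeq\delta_{t'}\gamma\delta_{-1}$ for all $t'>t$ close enough to $t$.
\end{itemize}
For (C), put $\tau=\theta/2$, let $b$ be the certainty equivalent of $a\tau c$, and choose $\mu\in(0,1)$ with $b\sim a\mu d$. Then $(a\mu d)\,\tau\,(a\tau c)\sim b$ by Betweenness. This lottery gives probability at most $\theta$ to $a$ and probability $\eta=\tau(1-\mu)$ to $d$, so $k$ can be lowered to it. Since $b$ and $\eta$ may be decreased, we may take them to be rational. For (D), the certainty equivalent of $\delta_t\gamma\delta_{-1}$ is less than $t$ and nondecreasing in $t$. So any $t$ at which these countably many monotone functions are all continuous is regular.

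Fix $t\in(0,1)$ regular for the column at $2$, and choose $\lambda\in(0,1)$ with $(3,t)\lambda(0,t)\sim(2,t)$. For $s\in(0,1)$ put $f_s=(3,t)\lambda(s,1)$, so that $f_s\succeq(2,t)$. Apply (C) on the column at $s$, with $(a,c,d)=(1,t,-1)$ and $\theta=(1-\lambda)/2$. The same rational values $b=v$ and $\eta$ serve for all $s$ in some uncountable set $T\subseteq(0,1)$. By regularity, choose $t'\in(t,v)$ with
\[
(2,t)\succeq g:=(1-\eta)\delta_{(2,t')}+\eta\delta_{(2,-1)}.
\]
For $s\in T$, Betweenness and lowering to the column at $s$ give $f_s\succeq f_s/g\succeq(s,v)$.

For each $s'\in T$ choose $\mu_{s'}\in(0,1)$ with $(s',v)\mu_{s'}(s',-1)\sim(s',t')$. Passing to an uncountable subset of $T$, we may fix $\beta\in(0,1)$ with $\mu_{s'}\leq(1-\beta)^2$ for all $s'\in T$. Choose $s\in T$ which is regular for the row of height $v$ and is a limit from the right of points of $T$. These two conditions exclude only countably many points.

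Apply (C) on the row of height $t'$, with $(a,c,d)=(2,s,-1)$ and $\theta'=\beta(1-\eta)/2$, obtaining $b'>s$ and $\eta'$. Choose a positive rational $\xi\leq\min(\beta,\theta'\eta')$. Then choose $s'\in T\cap(s,b')$ so close to $s$ that
\[
(s,v)\succeq g':=(1-\xi)\delta_{(s',v)}+\xi\delta_{(-1,v)}.
\]
By Betweenness, $f_s\succeq f_s/g\succeq h:=(f_s/g)\beta g'$.

Split the six outcomes of $h$ into two groups. The first consists of $(s',v)$, $(3,t)$ and $(2,-1)$. Within it, $(s',v)$ has conditional probability at least $(1-\beta)(1-\xi)\geq\mu_{s'}$. So this part of $h$ can be lowered to a lottery indifferent to $(s',t')$. The second group consists of $(2,t')$, $(s,1)$ and $(-1,v)$, which we lower vertically to height $t'$. Within it, $(2,t')$ has conditional probability at least $\theta'$, and $(-1,t')$ has at most $\xi/\theta'\leq\eta'$. So this part is weakly preferred to $(b',t')$, and hence to the first part. Betweenness gives $h\succeq(s',t')$.

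Thus $f_s$ is strictly preferred to the midpoint of $(s,t)$ and $(s',t')$. That midpoint is incomparable with both $(3,t)$ and $(s,1)$, contrary to Negative Dominance.
\end{proof}

\section{Negative Dominance without Betweenness}\label{cons}

I now show that the preceding weakenings of Independence are sharp in two respects: no single part of Betweenness yields an impossibility, and Weak Stochastic Dominance cannot be dropped. Throughout this section $n=2$.

Lederman calls a lottery \emph{good} if its outcomes are pairwise comparable. Under Pareto and Converse Pareto, this means that they form a chain for $\geq$, and I use the word in that sense. His positive theory uses Continuity and the following axioms.
\begin{description}
\item[Good Expectations] Every good $f$ satisfies $f\sim\E(f)$.
\item[Stochastic Dominance] Weak Stochastic Dominance holds, with strict preference whenever $x_i\succ y_i$ for some $i$ with $p_i>0$.
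\item[Comparable Independence] Independence holds whenever the outcomes of $f$, $g$ and $h$ together form a chain.
\end{description}
Given Pareto and Converse Pareto, this form of Stochastic Dominance is equivalent to his. His Open Question 3.3 asks whether Indifferent Independence is consistent with Good Expectations, Stochastic Dominance and Negative Dominance. It is, even with the rest of his theory added. The construction convexifies the one in his Proposition 3.1.

\begin{proposition}\label{indiff}
Pareto, Converse Pareto, Good Expectations, Stochastic Dominance, Negative Dominance, Continuity, Comparable Independence and Indifferent Independence are consistent.
\end{proposition}

\begin{proof}
Write $f\sd g$ if $f=\sum p_i\delta_{x_i}$ and $g=\sum p_i\delta_{y_i}$ with $x_i\geq y_i$ for all $i$. This is a partial order. If $f\sd g$ and $f\neq g$, then $\E(f)>\E(g)$, and $x>y$ for some outcomes $x$ of $f$ and $y$ of $g$. If $f\sd\sum\lambda_jg_j$, then moving each $g_j$ along the coupling gives $f=\sum\lambda_jf_j$ with $f_j\sd g_j$. So the convex hull of a set closed upward under $\sd$ is again closed upward.

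Let $H_x$ be the set of $f$ such that $f\sd k$ for some good $k$ with $\E(k)\geq x$. Let $U_x$ be its convex hull, and let $D_x=\{-f:f\in U_{-x}\}$. Then $U_x$ is closed upward, and $U_x\subseteq U_y$ when $x\geq y$. Also,
\begin{equation}\label{top}
\text{if $f\in U_x$, then $\E(f)\geq x$, and $f$ is $\delta_x$ or has an outcome $>x$.}
\end{equation}
Indeed, this holds for a good lottery by considering its greatest outcome, and it is preserved by moving up in $\sd$ and by mixing. The dual statements hold for $D_x$. Define
\[
f\succeq g\quad\Longleftrightarrow\quad f\sd g,\ \text{ or }\ f\in U_x\text{ and }g\in D_x\text{ for some }x.
\]
This is transitive. The only case needing comment is that in which the middle lottery lies in $D_x\cap U_y$. Then $x\geq y$ by \eqref{top} and its dual, so $U_x\subseteq U_y$.

Since $f\succeq g$ implies $\E(f)\geq\E(g)$, we have Pareto, Converse Pareto and Stochastic Dominance. For good $f$ and $g$ the converse implication also holds, which gives Good Expectations and Comparable Independence. If $f\succeq g$ and $f\neq g$, then some outcome of $f$ is $>$ some outcome of $g$, by \eqref{top} and its dual. This gives Negative Dominance. If $f\sim g$ and $f\neq g$, then they have a common expectation $x$ and are unrelated by $\sd$. So both lie in $U_x\cap D_x$. This set is convex and its members are mutually indifferent, which gives Indifferent Independence.

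For Continuity, it suffices to show that $\succeq$ is closed on the lotteries supported in a fixed finite set $X$. This is clear for $\sd$. Suppose such a lottery $f$ lies in $H_x$, as witnessed by $k$. Replace each outcome $y$ of $k$ by the coordinatewise minimum of $\{o\in X:o\geq y\}$. This map preserves order, so the result is still a witness, and it is supported in a finite set depending only on $X$. By compactness, the condition $f\in H_x$ is closed in $(f,x)$. By Carath\'eodory's theorem and compactness, so is $f\in U_x$, and dually so is $g\in D_x$. Finally, the point $x$ in the definition of $f\succeq g$ lies between $\E(g)$ and $\E(f)$, so it ranges over a compact set.
\end{proof}

\begin{proposition}\label{halves}
\textup{(i)} Pareto, Converse Pareto, Unidimensional Expectations, Stochastic Dominance and Negative Dominance are consistent with Upper Betweenness. They are also consistent with Lower Betweenness.

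\textup{(ii)} Pareto, Converse Pareto, Good Expectations, Betweenness and Negative Dominance are consistent.
\end{proposition}

\begin{proof}
(i) By reflection it suffices to treat Upper Betweenness. Keep the notation of the last proof. Let $B(g)$ be the set of expectations of unidimensional lotteries $k\sd g$. Let $W(g)$ be the convex hull of $\{f:f\sd g\}\cup\bigcup_{x\in B(g)}U_x$, which is closed upward. Define $f\succeq g$ to mean $f\in W(g)$.

For transitivity, let $f\in W(g)$, and let $k\sd f$ be unidimensional. Then $k\in W(g)$, so $k$ is a mixture of lotteries from the sets generating $W(g)$. These lie on the same line as $k$, and each has expectation $\geq$ some member of $B(g)$. As $\E(k)$ is at least the least of these expectations, $U_{\E(k)}\subseteq W(g)$. It follows that $W(f)\subseteq W(g)$.

Upper Betweenness holds because $W(g)$ is convex and contains $g$. Again $f\succeq g$ implies $\E(f)\geq\E(g)$, which gives Pareto, Converse Pareto and Stochastic Dominance. If $k$ is unidimensional with expectation $x$, then $k,\delta_x\in U_x$ and $x\in B(k)\cap B(\delta_x)$, so $k\sim x$. Finally, let $f\succ g$. Some component $f'$ of $f$ differs from $g$, and satisfies either $f'\sd g$, or $f'\in U_x$ with $x\in B(g)$. In the latter case $g\in D_x$. As in the last proof, some outcome of $f'$, and so of $f$, is $>$ some outcome of $g$.

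(ii) Let $K$ be the set of lotteries $f$ having outcomes $x,y$ with $x\geq\E(f)\geq y$. It contains all good lotteries. Define $f\succeq g$ to mean that $f=g$, or that $f,g\in K$ and $\E(f)\geq\E(g)$. Pareto, Converse Pareto and Good Expectations are immediate. If $f\succeq g$ and $f\neq g$, there are outcomes $x$ of $f$ and $y$ of $g$ with $x\geq\E(f)\geq\E(g)\geq y$. So $f\alpha g\in K$, which gives Betweenness. If $f\succ g$, then $\E(f)>\E(g)$ and so $x>y$, which gives Negative Dominance.
\end{proof}

Propositions \ref{first}, \ref{indiff} and \ref{halves}(i) together show that, against the background of proposition \ref{first}, one may have any one of the three parts of Betweenness, but no two.

\begin{remark}
Under Good Expectations, only Indifferent Independence remains available. Assume Lower Betweenness, and rerun the proof of proposition \ref{first} with the same $f$, with $g=(-1,-5)/(7,3)\sim(3,-1)$, and with $g'=(-1,3)$. As before, $f\succeq\frac13(f+g+g')$. Lowering both outcomes of $f$ in this mixture to $(-1,-1)$ gives a good lottery with expectation $(\frac13,\frac13)$. So $f\succ(0,0)$, contrary to Negative Dominance. Reflection excludes Upper Betweenness.
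\end{remark}

\subsection{Lederman's Conjectures}\label{conj}

\emph{Expectationalism} is the claim that $f\sim\E(f)$ for every $f$. Lederman conjectures that Pareto, Converse Pareto, Unidimensional Expectations and Continuity do not yield Expectationalism when Independence is added (Conjecture 3.2). He also conjectures that they do not yield Good Expectations when Comparable Independence, Stochastic Dominance and Negative Dominance are added (Conjecture 3.1). Both conjectures are false, for the same reason.

\begin{proposition}\label{conjectures}
Assume Pareto, Converse Pareto, Unidimensional Expectations and Continuity.

\textup{(i)} Independence implies Expectationalism.

\textup{(ii)} Comparable Independence and Stochastic Dominance imply Good Expectations.
\end{proposition}

\begin{proof}
Weak Stochastic Dominance holds in both cases. First let $f=x\alpha y$, where $x_2\leq y_2$ in case (i) and $x\leq y$ in case (ii). Put $m=\E(f)$, $x'=(m_1,x_2)$ and $y'=(m_1,y_2)$. For $\eta\in(0,1)$ define the outcomes
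\[
x^\eta=x'+(x-x')/\eta,\qquad y^\eta=y'+(y-y')/\eta.
\]
In case (ii), all these points lie on the chain $x^\eta\leq x\leq x'\leq m\leq y'\leq y\leq y^\eta$. So every substitution below is permitted in both cases.

Unidimensional Expectations gives $x\sim x^\eta\,\eta\,x'$, $y\sim y^\eta\,\eta\,y'$ and $x'\alpha y'\sim m$. Substituting, we get $f\sim k\,\eta\,m$, where $k=x^\eta\alpha y^\eta$. Since $\E_1(k)=m_1$, moving $k$ vertically to the rows of $y'$ and $x'$ shows that $y'\succeq k\succeq x'$. Substituting again,
\[
y'\,\eta\,m\succeq f\succeq x'\,\eta\,m\qquad\text{for all }\eta\in(0,1).
\]
Continuity gives $f\sim m$.

For a lottery with more outcomes, replace two of them by their conditional expectation and argue by induction. In case (ii), take the two lowest outcomes. Their conditional expectation lies between them, so all the outcomes involved still form a chain.
\end{proof}

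Part (ii) also answers his Open Question 3.1. Against the background of Pareto and Converse Pareto, three axioms which do not mention the structure of $\R^2$ suffice to take us from Unidimensional Expectations to Good Expectations.

\section{Related Work}\label{lit}

The framework, Negative Dominance, and the device of regrouping outcomes into a row and a column are due to \citet{lederman}; see \citet{marbles} for philosophical discussion. Two smaller steps above also have counterparts in the former paper. The end of the proof of lemma \ref{plane} is the argument of his Remark 2.1, and the passage from separately affine and monotone to linear occurs in his Proposition 3.2. I have not treated his variants with Weak Unidimensional Expectations or $k$-incomparability, or his qualitative setting. Stronger relatives of Negative Dominance were studied earlier by \citet{manzini} and \citet{hare}.

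The closest later result that I know is that of \citet{tls}. They rule out many forms of incompleteness in population ethics by combining Negative Dominance with an \emph{ex ante} Pareto principle, which compares lotteries through their marginal distributions alone. None of the basic axioms is of that kind. In the present argument, the near irrelevance of correlation between dimensions has to be derived, in lemma \ref{approx}.

Another line of work obtains completeness from continuity. \citet{dubra} shows that a nontrivial preorder satisfying Independence, mixture continuity and the Archimedean axiom is complete, and \citet{karnisafra} extend this to Betweenness. Proposition \ref{main} assumes neither continuity condition, and corollary \ref{char} assumes only the first. \citet{kezhang} study multidimensional risk when Independence is imposed only in restricted forms, but the preferences they represent are complete.

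\section{Conclusion}

For an agent who is monotone and risk neutral in each good, Negative Dominance, Betweenness and Weak Stochastic Dominance leave room for incomparability only at exact ties. Someone who wants more incomparability than that, and who accepts the two dominance principles, must therefore give up Betweenness as well as Independence. She may still keep the convexity of indifference classes, along with all of Lederman's positive theory.

Proposition \ref{main} dispenses with Converse Pareto, and proposition \ref{general} dispenses with risk neutrality. I have not been able to dispense with both at once, since lemma \ref{subst} relies on side bets that are valued linearly.

\begin{openq}
Suppose that a weakly closed preorder on lotteries over $\R^2$ is complete on each row and column, and strictly increasing along them. Do Weak Stochastic Dominance, Betweenness and Negative Dominance imply that it is complete?
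\end{openq}

\begin{small}
\begin{thebibliography}{99}

\bibitem[Aumann(1962)]{aumann}
R.~J. Aumann. Utility theory without the completeness axiom. \emph{Econometrica}, 30:445--462, 1962.

\bibitem[Chew(1983)]{chew}
S.~H. Chew. A generalization of the quasilinear mean with applications to the measurement of income inequality and decision theory resolving the Allais paradox. \emph{Econometrica}, 51:1065--1092, 1983.

\bibitem[Cox et~al.(1979)]{crr}
J.~C. Cox, S.~A. Ross, and M.~Rubinstein. Option pricing: a simplified approach. \emph{Journal of Financial Economics}, 7:229--263, 1979.

\bibitem[Dekel(1986)]{dekel}
E.~Dekel. An axiomatic characterization of preferences under uncertainty: weakening the independence axiom. \emph{Journal of Economic Theory}, 40:304--318, 1986.

\bibitem[Dubra(2011)]{dubra}
J.~Dubra. Continuity and completeness under risk. \emph{Mathematical Social Sciences}, 61:80--81, 2011.

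\bibitem[Dubra et~al.(2004)]{dmo}
J.~Dubra, F.~Maccheroni, and E.~A. Ok. Expected utility theory without the completeness axiom. \emph{Journal of Economic Theory}, 115:118--133, 2004.

\bibitem[Gul(1991)]{gul}
F.~Gul. A theory of disappointment aversion. \emph{Econometrica}, 59:667--686, 1991.

\bibitem[Hare(2010)]{hare}
C.~Hare. Take the sugar. \emph{Analysis}, 70:237--247, 2010.

\bibitem[Karni and Safra(2015)]{karnisafra}
E.~Karni and Z.~Safra. Continuity, completeness, betweenness and cone-monotonicity. \emph{Mathematical Social Sciences}, 74:68--72, 2015.

\bibitem[Ke and Zhang(2026)]{kezhang}
S.~Ke and M.~Zhang. Decision making under multidimensional risk. arXiv:2608.05043, 2026.

\bibitem[Lederman(2023)]{lederman}
H.~Lederman. Incompleteness, Independence, and Negative Dominance. arXiv:2311.08471, 2023.

\bibitem[Lederman(forthcoming)]{marbles}
H.~Lederman. Of marbles and matchsticks. \emph{Oxford Studies in Epistemology}, 8, forthcoming.

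\bibitem[Manzini and Mariotti(2008)]{manzini}
P.~Manzini and M.~Mariotti. On the representation of incomplete preferences over risky alternatives. \emph{Theory and Decision}, 65:303--323, 2008.

\bibitem[Tarsney et~al.(2025)]{tls}
C.~Tarsney, H.~Lederman, and D.~Spears. A dominance argument against incompleteness. arXiv:2403.17641, version of April 2025; accepted at the \emph{Philosophical Review}.

\end{thebibliography}
\end{small}

\end{document}
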